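\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Span}{span}

\title{A short solution of the invariant subspace problem\\ for the space of smooth functions on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goliński and Przestacki proved that the space $C^\infty(\R)\cong s^\N$ carries a continuous linear operator with no non-trivial closed invariant subspace. We give a short, self-contained proof of their theorem. The operator is a weighted forward shift plus an operator of rank one, and the key step is division of polynomials with remainder. The same proof removes the assumption of a Schauder basis from Menet's generalization of the theorem.
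\end{abstract}

\textit{Invariant subspaces} $\cdot$
\textit{Space of smooth functions} $\cdot$
\textit{Rank-one perturbations}

\section{Introduction}
Let $T$ be a continuous linear operator on a Fréchet space $X$. A non-trivial invariant subspace of $T$ is a closed subspace $Z$, different from $\{0\}$ and $X$, with $T(Z)\subset Z$. The invariant subspace problem for $X$ asks whether every $T$ has one.

Among Banach spaces, negative answers go back to P.~Enflo \cite{Enflo} and C.~Read \cite{Read84,Read85}. A counterexample on the Hilbert space appeared very recently in the preprint \cite{Claude}; see the account by C.~Badea \cite{Badea}. A.~Atzmon \cite{Atzmon} found a counterexample on a nuclear Fréchet space. M.~Goliński \cite{Golinski} and Q.~Menet \cite{Menet18} carried Read's method over to many classical Fréchet spaces with a continuous norm.

The first example on a Fréchet space with no continuous norm is due to M.~Goliński and A.~Przestacki \cite{GP}. It acts on $s^\N$, the countable power of the space of rapidly decreasing sequences, which is isomorphic to $C^\infty(\R)$. Menet \cite{Menet20} then treated all Fréchet spaces with a Schauder basis and an increasing fundamental sequence of seminorms $(p_j)$ such that $\ker p_{j+1}$ has infinite codimension in $\ker p_j$ for infinitely many $j$. Both proofs use Read's operator and Read's lemma on polynomials. They need a family of projections and compact sets, a sequence which assigns a seminorm to each stage, and an induction in which block lengths and weights are chosen together, subject to a list of conditions.

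Here we prove the theorem of \cite{GP} with a simpler operator. For a suitably ordered and rescaled basis $(g_j)_{j\geq1}$ it is given by
\begin{equation}\label{eq:T}
  Tg_j=\begin{cases}
    g_{j+1}+g_1, & \text{if $j+1$ is a factorial};\\
    g_{j+1},     & \text{otherwise}.
  \end{cases}
\end{equation}
The ordering is given by a formula, and the scaling is subject to a single inequality. Read's lemma and the apparatus around it are replaced by one fact about a matrix with two cyclic vectors (Proposition \ref{prop:heads}).

Several ideas are borrowed. From Read we take the use of a perturbed shift which returns to its first vector, the splitting of a vector into a head and a tail, and the use of compactness on the heads. Ordering the basis so that it crosses the columns of $s^\N$ slowly, and measuring heads in a discontinuous norm, are ideas of \cite{GP}. Blocks which start in a high column and descend with rapidly decreasing weights appear in \cite{Menet20}. Testing against a vector and a functional at once is a standard device, also used in \cite{Badea}. What is new is the operator \eqref{eq:T} and the argument of Section \ref{sec:heads}. The proof uses no result of these papers, and it ends in Section \ref{sec:main}. Section \ref{sec:other} is a supplement, in which Menet's theorem is extended to separable spaces without a basis.

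\section{Preliminaries}
The scalars may be real or complex. We write $\N=\{0,1,2,\ldots\}$, and $[a,b)$ stands for an interval of integers. The space $X=s^\N$ consists of the matrices $x=(x_{i,l})_{i,l\in\N}$ for which all the seminorms
\[
  \|x\|_N=\sum_{l=0}^N\sum_{i=0}^\infty|x_{i,l}|(i+1)^N,\qquad N\in\N,
\]
are finite. These seminorms increase with $N$ and define the topology. We call $l$ the column of the entry $x_{i,l}$.

Divide the positive integers into the \emph{blocks} $B_n=[n!,(n+1)!)$, $n\geq1$, and put
\[
  \ell(j)=n-\lfloor j/n!\rfloor\qquad\text{for } j\in B_n.
\]
Thus $B_n$ consists of $n$ intervals of length $n!$, on which $\ell$ equals $n-1,n-2,\ldots,0$ in this order. As $\ell$ takes each value in $\N$ infinitely often, we can list the unit vectors of $X$ as $e_1,e_2,\ldots$ so that $e_j$ lies in column $\ell(j)$. Let $e_j^*$ be the corresponding coordinate functionals. We shall use only the following properties:
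\begin{enumerate}[label=(E\arabic*),leftmargin=3\parindent]
\item\label{E1} if $\ell(j)>N$, then $\|e_j\|_N=0$;
\item\label{E2} if $\ell(j)\leq N$, then $|e_j^*(x)|\leq\|x\|_N$ for all $x\in X$;
\item\label{E3} the system $(e_j,e_j^*)$ is biorthogonal, the $e_j$ span a dense subspace, and the $e_j^*$ separate points.
\end{enumerate}

\section{The strategy}
By the Hahn--Banach theorem, a non-trivial invariant subspace yields a vector $x\neq0$ and a continuous functional $f\neq0$ with $f(T^kx)=0$ for all $k$. Such an $f$ sees only finitely many columns. So if $n$ is large, $f$ vanishes on the first $m$ basis vectors of the block $B_n$, where $m$ is almost as large as the length of the block. We cut $x$ at the index $m$. Linear algebra shows that $f$ cannot nearly annihilate the orbit of the head, while the weights make the contribution of the tail negligible.

\section{Construction of the operator}
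Let $F$ be a vector space with an algebraic basis $(g_j)_{j\geq1}$ and the norm $|\sum_j y_jg_j|_1=\sum_j|y_j|$. Define $T\colon F\to F$ by \eqref{eq:T}. The space $F$ will be placed inside $X$ only in Section \ref{sec:parameters}.

\begin{lemma}\label{lem:powers}
For $j,k\geq1$ we have $T^kg_j=g_{j+k}+u$, where $u\in\Span\{g_1,\ldots,g_k\}$ and $|u|_1\leq2^k-1$. If $j$ and $j+k$ belong to the same block, then $u=0$.
\end{lemma}
\begin{proof}
We use induction, starting from $u=0$ for $k=0$. Passing from $k$ to $k+1$ replaces $u$ by $Tu+g_1$ if $j+k+1$ is a factorial, and by $Tu$ otherwise. Moreover, $|Tu|_1\leq2|u|_1$.
\end{proof}

\section{Heads}\label{sec:heads}
For a linear functional $f$ on $F$ put $M_n(f)=\max\{|f(g_j)|: j<(n+1)!\}$.

\begin{proposition}\label{prop:heads}
Let $n\geq1$ and $d=(n+1)!$. There is $\delta_n>0$ with the following property. If $1\leq m\leq d-n!$, if $y\in\Span\{g_j:j<m\}$, and if $f$ is a linear functional on $F$ such that
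\begin{equation}\label{eq:gaps}
  f(g_j)=0\qquad\text{for } j\in[n!,n!+m)\cup[d,2d),
\end{equation}
then
\[
  \max_{1\leq k<d}|f(T^ky)|\geq\delta_nM_n(f)\,|y|_1.
\]
\end{proposition}
\begin{proof}
Let $H=\Span\{g_j:j<d\}$. Define $A\colon H\to H$ by $Ag_j=Tg_j$ for $j<d-1$ and $Ag_{d-1}=g_1$. Then $T-A$ maps $H$ into $\Span\{g_d\}$, and $Tg_j=g_{j+1}$ for $j\in[d,2d)$. By induction, $T^ky-A^ky\in\Span\{g_d,\ldots,g_{d+k-1}\}$ for $1\leq k<d$. Hence $f(T^ky)=f(A^ky)$ for these $k$, by \eqref{eq:gaps}.

Both sides of the required inequality therefore depend only on $y$ and $f|_H$, and they are continuous and homogeneous in each. For each of the finitely many $m$, the vector $y$ and the functional $f|_H$ range over finite-dimensional spaces, whose unit spheres are compact. So it suffices to prove that
\[
  \text{if $y\neq0$ and $f(A^ky)=0$ for $1\leq k<d$, then $f|_H=0$.}
\]

As $\dim H=d-1$, the Cayley--Hamilton theorem gives $f(A^ky)=0$ for all $k\geq1$. Put $v=g_{n!}$. For $j<d$ we have $A^{j-1}g_1\in g_j+\Span\{g_i:i<j\}$. Consequently $g_1$ is a cyclic vector for $A$, and there are polynomials $Q$ and $h$ with
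\[
  v=Q(A)g_1,\qquad Ay=h(A)g_1,\qquad h\neq0,\qquad\deg h<m.
\]
Given any polynomial $P$, write $P=Sh+R$ with $\deg R<m$. Then
\[
  P(A)v=S(A)Q(A)Ay+R(A)v.
\]
The first summand is a combination of the vectors $A^ky$ with $k\geq1$. The second is a combination of the vectors $A^iv=g_{n!+i}$ with $0\leq i<m$. Thus $f(P(A)v)=0$ for every $P$. But $A^{d-n!}v=g_1$, so $v$ is cyclic for $A$ as well, and $f|_H=0$.
\end{proof}

\section{Choosing the parameters}\label{sec:parameters}
We may assume that the sequence $(\delta_n)$ is decreasing. Put $\varepsilon_n=\delta_n/n$. Going through each block $B_n$ from right to left, choose numbers $w_j>0$ so large that
\begin{equation}\label{eq:w}
  2^{(n+1)!}+\max_{j<i<(n+1)!}w_i\|e_i\|_n\leq2^{-j}\varepsilon_nw_j\qquad\text{for } j\in B_n,
\end{equation}
where an empty maximum is $0$. From now on we identify $g_j$ with $w_je_j$, so that $F$ is a dense subspace of $X$.

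\begin{lemma}\label{lem:weights}
Let $j\in B_r$, where $r>N$.
\begin{enumerate}[label=(\alph*),leftmargin=2\parindent]
\item If $1\leq k\leq(r+1)!$, then $2^{(r+1)!}+\|g_{j+k}\|_N\leq2^{-j}\varepsilon_rw_j$.
\item If $1\leq k\leq r!$ and $\ell(j)>N+1$, then $\|T^ke_j\|_N=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $j+k\in B_r$, apply \eqref{eq:w}. Otherwise $(r+1)!\leq j+k<2(r+1)!$, so $\ell(j+k)=r>N$. Then $\|g_{j+k}\|_N=0$ by \ref{E1}, and \eqref{eq:w} applies again.

(b) We have $\lfloor(j+k)/r!\rfloor\leq\lfloor j/r!\rfloor+1\leq r-N-1$. Hence $j+k\in B_r$ and $\ell(j+k)>N$. Now use Lemma \ref{lem:powers} and \ref{E1}.
\end{proof}

\section{Continuity of \texorpdfstring{$T$}{T}}
\begin{proposition}\label{prop:continuity}
The map $T$ extends to a continuous operator on $X$, still denoted by $T$, and
\begin{equation}\label{eq:series}
  T^kx=\sum_{j=1}^\infty e_j^*(x)\,T^ke_j\qquad\text{for $x\in X$ and $k\geq1$.}
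\end{equation}
\end{proposition}
\begin{proof}
Fix $N$. For $j\geq(N+1)!$, Lemma \ref{lem:weights}(a) gives
\[
  \|Te_j\|_N\leq\frac{\|g_{j+1}\|_N+\|g_1\|_N}{w_j}\leq2^{-j}\varepsilon_1(1+\|g_1\|_N).
\]
Therefore $C_N=\sum_j\|Te_j\|_N$ is finite. If $\ell(j)>N+1$, then $j\in B_r$ for some $r>N$, and $\|Te_j\|_N=0$ by Lemma \ref{lem:weights}(b). For the remaining $j$ we use \ref{E2}, and obtain
\[
  \sum_{j=1}^\infty|e_j^*(x)|\,\|Te_j\|_N\leq C_N\|x\|_{N+1}.
\]
So the series \eqref{eq:series} with $k=1$ converges and defines a continuous extension of $T$. Applying $T^{k-1}$ to it gives the general case.
\end{proof}

\section{Tails}
\begin{proposition}\label{prop:tails}
Let $f$ be a linear functional on $X$ with $|f|\leq\|\cdot\|_N$. Let $n\geq N+2$, $d=(n+1)!$ and $m=(n-N-1)\,n!$. If $x\in X$ and $y=\sum_{j<m}e_j^*(x)e_j$, then
\[
  |f(T^k(x-y))|\leq\varepsilon_n(1+M_n(f))\,\|x\|_{N+1}\qquad\text{for } 1\leq k<d.
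\]
\end{proposition}
\begin{proof}
By \eqref{eq:series}, $f(T^k(x-y))=\sum_{j\geq m}e_j^*(x)f(T^ke_j)$. Each $j\geq m$ lies in a block $B_r$ with $r\geq n$. There are two cases.
\begin{enumerate}[leftmargin=2\parindent]
\item Suppose that $\ell(j)>N+1$. Since $\ell\leq N+1$ on $[m,d)$, we have $r>n$, and so $k<d\leq r!$. Lemma \ref{lem:weights}(b) gives $f(T^ke_j)=0$.
\item Suppose that $\ell(j)\leq N+1$. Then $|e_j^*(x)|\leq\|x\|_{N+1}$ by \ref{E2}. Lemmas \ref{lem:powers} and \ref{lem:weights}(a) give
\[
  |f(T^ke_j)|\leq\frac{\|g_{j+k}\|_N+2^dM_n(f)}{w_j}\leq2^{-j}\varepsilon_n(1+M_n(f)).
\]
\end{enumerate}
Summing over $j\geq m$ completes the proof.
\end{proof}

\section{Absence of invariant subspaces}\label{sec:main}
\begin{theorem*}[Goliński and Przestacki \cite{GP}]
Some continuous linear operator on $s^\N$ has no closed invariant subspaces other than $\{0\}$ and $s^\N$. Hence the same is true of $C^\infty(\R)$.
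\end{theorem*}
\begin{proof}
Suppose that the operator $T$ of Proposition \ref{prop:continuity} has a non-trivial invariant subspace $Z$. Take $0\neq x\in Z$ and a continuous functional $f\neq0$ which vanishes on $Z$. After scaling $f$, we have $|f|\leq\|\cdot\|_N$ for some $N$. For $n\geq N+2$ put
\[
  d=(n+1)!,\qquad m=(n-N-1)\,n!,\qquad y_n=\sum_{j<m}e_j^*(x)e_j.
\]
We have $\ell>N$ on $[n!,n!+m)$ and $\ell=n>N$ on $[d,2d)$, so \eqref{eq:gaps} holds by \ref{E1}. Since $f(T^kx)=0$, we also have $f(T^ky_n)=-f(T^k(x-y_n))$ for all $k$. Propositions \ref{prop:heads} and \ref{prop:tails} now yield
\[
  \delta_nM_n(f)\,|y_n|_1\leq\varepsilon_n(1+M_n(f))\,\|x\|_{N+1},
\]
that is,
\[
  \frac{M_n(f)}{1+M_n(f)}\,|y_n|_1\leq\frac{\|x\|_{N+1}}{n}.
\]
The sequences $M_n(f)$ and $|y_n|_1$ are non-decreasing. By \ref{E3} both are eventually positive, because $f\neq0$ and $x\neq0$. So the left side is eventually bounded away from zero, while the right side tends to zero. This is a contradiction.
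\end{proof}

\begin{remark}
The functional $\phi=\sum_{n\geq2}e^*_{n!-1}/w_{n!-1}$ is continuous by \ref{E2} and \eqref{eq:w}, since $\ell(n!-1)=0$. Thus $T$ is the sum of a continuous weighted forward shift and the rank-one operator $x\mapsto\phi(x)g_1$.
\end{remark}

\section{Other spaces without a continuous norm}\label{sec:other}
The proof above works in any Fréchet space which has an increasing fundamental sequence of seminorms and a system satisfying \ref{E1}--\ref{E3}. Such a system need not be a basis, and it can be produced by the classical method of Markushevich.

\begin{theorem}\label{thm:general}
Let $X$ be a separable Fréchet space with an increasing fundamental sequence of seminorms $(p_j)$. If $\ker p_{j+1}$ has infinite codimension in $\ker p_j$ for infinitely many $j$, then $X$ carries a continuous operator with no non-trivial invariant subspace.
\end{theorem}
\begin{proof}
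Let $j_0<j_1<\cdots$ be such indices. Put $\|\cdot\|_l=p_{j_l+1}$, $X_0=X$ and $X_{l+1}=\ker\|\cdot\|_l$. Each quotient $X_l/X_{l+1}$ is infinite-dimensional. Let $\Psi_l$ be the space of functionals bounded by a multiple of $\|\cdot\|_l$. A \emph{pair of level $l$} is a pair $(e,e^*)$ with $e\in X_l$ and $|e^*|\leq\|\cdot\|_l$.

Given a finite biorthogonal system of such pairs, consider the projection $\Pi x=x-\sum e^*(x)e$. Functionals of level below $l$ vanish on $X_l$, and vectors of level above $l$ lie in $X_{l+1}$. Hence $\Pi(X_l)\subset X_l$, and $\psi\circ\Pi\in\Psi_l$ for $\psi\in\Psi_l$. So if $u\in X_l$, $\psi\in\Psi_l$ and $\psi(\Pi u)\neq0$, then suitable multiples of $\Pi u$ and $\psi\circ\Pi$ form a pair of level $l$ which can be added to the system. At most one such addition accomplishes either of the following tasks.
\begin{enumerate}[leftmargin=2\parindent]
\item \emph{Bring a given $z\in X$ into the span of the vectors.} If $\Pi z\neq0$, take $u=\Pi z$, the index $l$ with $u\in X_l\setminus X_{l+1}$, and any $\psi\in\Psi_l$ with $\psi(u)\neq0$.
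\item \emph{Make a given $\psi\in\Psi_l$ agree on $X_l$ with a combination of the functionals of level $l$.} If $\psi(\Pi u)\neq0$ for some $u\in X_l$, add the corresponding pair. In either case the resulting projection satisfies $\psi\circ\Pi=0$ on $X_l$. Thus $\psi=\sum\psi(e)e^*$ on $X_l$, and only the pairs of level $l$ contribute.
\end{enumerate}
By separability, each $\Psi_l$ has a countable subset which separates the points of $X/X_{l+1}$. Perform, one at a time, the second task for all members of these subsets and the first task for all members of a dense sequence in $X$.

In the resulting system the vectors have dense span, and the functionals of level $l$ separate the points of $X_l/X_{l+1}$. Hence every level contains infinitely many pairs. Since $\bigcap_lX_l=\{0\}$, the functionals also separate the points of $X$. Listing the pairs so that the $j$-th has level $\ell(j)$, we obtain \ref{E1}--\ref{E3}.
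\end{proof}

For spaces with a Schauder basis this is the result of \cite{Menet20}. It applies directly to $C^\infty(\R)$, without the isomorphism with $s^\N$. Conversely, by \cite[Theorem 2.1]{Menet18}, if $X$ has no continuous norm and $\ker p_{j+1}$ has finite codimension in $\ker p_j$ for all large $j$, then every operator on $X$ has a non-trivial invariant subspace. Together, the two results decide the invariant subspace problem for every separable Fréchet space without a continuous norm.

\end{document}
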